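# Closed-form generating functions and exact Baxter operators for Bäcklund transformations of high-order constrained flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** One polynomial formula is obtained for the generating function $S$ of the Bäcklund transformation (BT) for the constrained flows of the Gelfand–Dickey hierarchy. It holds for every rank $r$, every number of sources and every order $m\ge r-1$ coprime to $r$, and it yields canonicity and spectrality. For $m\ge r+2$ the BT is quantized exactly. The integral operator with kernel $e^{iS/\hbar}$ commutes with the quantum integrals of motion and with itself at other values of the Bäcklund parameter, and it satisfies the quantized equation of the spectral curve. As models, the generating functions of all orders are written out for the KdV and Kaup–Newell hierarchies.

## 1. Introduction

A BT of a finite-dimensional integrable system is a canonical map which depends on a parameter $\eta$ and preserves the integrals of motion. Kuznetsov and Sklyanin [1] observed that $\eta$ and its conjugate variable $\mu$ lie on the spectral curve. This spectrality property is the classical limit of Baxter's equation for an integral operator $Q(\eta)$. Such operators are known, for example, for the Toda and DST chains [2, 3].

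BTs for low-order constrained flows of the KdV hierarchy were found in [4]. Zeng, Zhu, Xiao and Dai [5] constructed BTs for high-order constrained flows of the Kaup–Newell and KdV hierarchies (see [6] for AKNS). They computed the generating function and checked spectrality separately for the orders $n=0,1,2$, and gave no formula for higher orders. Canonicity itself is understood more generally. Kuznetsov and Vanhaecke [7] proved it, together with spectrality, for Mumford systems of any genus. BTs on coadjoint orbits in higher rank were studied in [8], and BTs were identified with Hecke modifications in [9].

On the quantum side, the closest results concern Hecke operators [10, 11]. Klyuev and Wang [12] treated explicit operators of this kind for $PGL_2$ over $\mathbb C$ with poles of higher order and semisimple leading terms. The constrained Gelfand–Dickey flows lie outside that class, since their spectral curves are totally ramified at infinity. Ramified singularities have been studied by means of sheaves in [13], and the stationary KdV flows were quantized algebraically in [14]. To our knowledge, no Baxter operator has been constructed for these flows in general order or rank.

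The main result of this paper, Theorem 2, provides that operator in every rank. Its phase is exactly the classical generating function of Theorem 1, with no quantum corrections. Theorems 1 and 3 also replace the case-by-case computations of [5] by formulas valid in all orders. Three tools are borrowed:

- a residue one-form in the manner of Krichever and Phong [15];
- a subgroup $\mathcal H$ of the type used in [13];
- Talalaev's determinant [16], whose Manin property and relation to Baxter's equation are explained in [17].

Section 2 introduces canonical coordinates for the constrained Gelfand–Dickey flows. Section 3 constructs their BTs, and section 4 quantizes them. The KdV and Kaup–Newell flows of [5] are treated in sections 5 and 6.

## 2. High-order constrained flows of the Gelfand–Dickey hierarchy

Fix $r\ge2$, an integer $m\ge r-1$ coprime to $r$, and distinct numbers $\lambda_1,\dots,\lambda_N$ with $N\geq0$. The Gelfand–Dickey spectral problem is
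$$\psi_x=U\psi,\qquad U=\Lambda-\sum_{a<r}u_aE_{ra},\qquad \Lambda=\sum_{a<r}E_{a,a+1}+\lambda E_{r1},\qquad \Lambda^r=\lambda. \tag{2.1}$$
We work with matrix Laurent series in $\lambda^{-1}$, graded by $\deg\lambda^jE_{ab}=rj+b-a$. We write $[\lambda^j]X$ for a coefficient, $X_+$ for the polynomial part, and $X_-=X-X_+$. The invariant form
$$\langle X,Y\rangle=\operatorname{Res}_{\lambda=\infty}\operatorname{tr}(XY)\,d\lambda=-[\lambda^{-1}]\operatorname{tr}(XY)$$
pairs degrees whose sum is $-r$. Let $\mathfrak k$ be the algebra of series of negative degree, and let $\mathcal K=1+\mathfrak k$. The constant elements of $\mathcal K$ form the lower unitriangular group $\mathcal N$, with Lie algebra $\mathfrak n$.

By [18] there is $G\in\mathcal K$ such that the matrices $V_j=G\Lambda^jG^{-1}$ are differential polynomials in $u$ and satisfy $V_{j,x}=[U,V_j]$. Every series solution of this equation is a constant combination of the $V_j$. Up to normalization, $[\lambda^{-1}](V_m)_{ar}$ is the variational derivative of the $m$-th Hamiltonian with respect to $u_a$. The constrained flow of order $m$, for columns $\Phi_j$ and rows $\Psi_j$, is
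$$\Phi_{j,x}=U(\lambda_j)\Phi_j,\qquad \Psi_{j,x}=-\Psi_jU(\lambda_j),\qquad [\lambda^{-1}](V_m)_{ar}=\sum_j\Phi_{ja}\Psi_{jr}\quad(a<r). \tag{2.2}$$
Differentiation propagates the constraint to the other entries. As usual (cf. [19]), this gives the Lax representation
$$L_x=[U,L],\qquad L=L_++\sum_{j=1}^N\frac{\Phi_j\Psi_j}{\lambda-\lambda_j},\qquad \deg(L-V_m)\le-r. \tag{2.3}$$
The spectral curve is $\det(\mu-L(\lambda))=0$.

**(1) A factorization.** Put $s=(m+r)/2$. Let $\mathfrak h$ be spanned by the negative powers of $\Lambda$ and all series of degree $<-s$, and let $\mathcal H=1+\mathfrak h$. Since $\langle\Lambda^m,[\mathfrak h,\mathfrak h]\rangle=0$, the function
$$\chi(h)=\langle\Lambda^m,\log h\rangle \tag{2.4}$$
is an additive character of $\mathcal H$. Conjugation by $\Lambda$ preserves $\mathcal K$, $\mathcal H$ and $\chi$.

Call $q\in\mathcal K$ *normalized* if $q=1+O(\lambda^{-1})$, its first row is $(1,0,\dots,0)$, and it has no terms of degree $<-s$. Every $k\in\mathcal K$ factors uniquely as
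$$k=\nu\,q\,h,\qquad \nu\in\mathcal N,\quad q\text{ normalized},\quad h\in\mathcal H. \tag{2.5}$$
Indeed, there is a unique series $\sigma$ in $\Lambda^{-1}$ with the same first row as $k$. Then $\nu$ is the value of $k\sigma^{-1}$ at $\lambda=\infty$, and $q$ is the truncation of $\nu^{-1}k\sigma^{-1}$. Uniqueness uses $s\ge r-1$. All three factors depend polynomially on $k$. The free coefficients of $q$ are denoted $q_\alpha$.

**(2) Canonical coordinates.** Consider quadruples $(k,L,\Phi,\Psi)$ in which $k\in\mathcal K$, the matrix $L$ has the partial fraction form in (2.3), and
$$k^{-1}Lk\in\Lambda^m+\mathfrak h^\perp. \tag{2.6}$$
A solution of (2.3) gives such a quadruple with $k=G$. The phase space $\mathcal P$ is the set of quadruples modulo $k\mapsto kh$ and modulo the gauge action $(\nu k,\nu L\nu^{-1},\nu\Phi_j,\Psi_j\nu^{-1})$ of $\mathcal N$.

If $m+r$ is odd, which is automatic for even $r$, then $L$ determines $k$ modulo $\mathcal H$. If $m+r$ is even, $k$ carries $r-1$ further parameters of degree $-s$. We keep them as spectators which do not enter $L$, so that one real formula covers both cases.

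Define
$$\theta=\langle L,\delta k\,k^{-1}\rangle+\sum_j\Psi_j\delta\Phi_j .$$
For a rational matrix $Y$ regular at the $\lambda_j$, the residue theorem gives
$$\langle L,Y\rangle+\sum_j\Psi_jY(\lambda_j)\Phi_j=-\sum_{\text{other finite poles}}\operatorname{Res}\operatorname{tr}(LY)\,d\lambda. \tag{2.7}$$
Hence $\theta$ is unchanged by variable gauge transformations $\nu$. By (2.6), it gains $\delta\chi(h)$ under $k\mapsto kh$. On the slice $k=q$,
$$\theta=p\cdot\delta q+\sum_j\Psi_j\delta\Phi_j,\qquad p_\alpha=\Big\langle L,\frac{\partial q}{\partial q_\alpha}q^{-1}\Big\rangle. \tag{2.8}$$

By (2.5), $\mathfrak k$ is the direct sum of $\mathfrak n$, the span of the $(\partial q/\partial q_\alpha)q^{-1}$, and $q\mathfrak hq^{-1}$. The functional $\langle L,\cdot\rangle$ is prescribed on these summands by (2.7), (2.8) and (2.6) respectively, and it determines $L_+$. Thus $(q,p,\Phi,\Psi)$ are global canonical coordinates on $\mathcal P$.

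**(3) The Hamiltonian.** Since $m$ is coprime to $r$, we can write $L=\gamma d\gamma^{-1}$ with $\gamma\in\mathcal K$ and $d$ a series in $\Lambda^{-1}$ [18]. The term from $\mathfrak h^\perp$ in (2.6) has degree at most $s-r$. Its linear contribution to $d$ is $O(\Lambda^{-r})$, and its higher contributions have degree at most $2(s-r)-m=-r$. So $d=\Lambda^m+O(\Lambda^{-r})$.

Put $W=\gamma\Lambda\gamma^{-1}$ and consider the vector field
$$k_x=-W_-k,\quad L_x=[W_+,L],\quad \Phi_{j,x}=W_+(\lambda_j)\Phi_j,\quad \Psi_{j,x}=-\Psi_jW_+(\lambda_j).$$
Its contraction with $\delta\theta$ is
$$\langle\delta L,W_-\rangle-\sum_j\operatorname{tr}\big(W_+(\lambda_j)\,\delta(\Phi_j\Psi_j)\big)=\langle\delta L,W\rangle=\delta\langle d,\Lambda\rangle .$$
It is therefore Hamiltonian, with $\widetilde H=-\langle d,\Lambda\rangle$. An $x$-dependent gauge transformation in $\mathcal N$ brings $W_+$ to the form (2.1). Then $L$ is a constant combination of the $V_j$ with spectrum $d$, which gives (2.3).

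## 3. BTs for high-order constrained flows of the Gelfand–Dickey hierarchy

For $f=(f_2,\dots,f_r)$ put $v=(1,f_2,\dots,f_r)^T$ and $g_f=1-\sum_{a\ge2}f_aE_{a1}$. Let $C=\Lambda|_{\lambda=1}$ and $\Delta=\operatorname{diag}(\lambda-\eta,1,\dots,1)$. The Darboux matrix is
$$T(f,\eta)=t\,g_f=\begin{pmatrix}-f&1_{r-1}\\ \lambda-\eta&0\end{pmatrix},\qquad t=C\Delta=\Lambda-\eta E_{r1}. \tag{3.1}$$
Its kernel at $\lambda=\eta$ is spanned by $v$. In the gauge (2.1), its first row gives the scalar Darboux transformation $\psi_1\mapsto\psi_{1,x}-f_2\psi_1$.

Since $T\in\Lambda\mathcal K$, we may apply (2.5) to define $\nu,\bar q,h$ and $S$:
$$Tq\Lambda^{-1}=\nu\,\bar q\,h,\qquad \widehat T=\nu^{-1}T,\qquad S(q,f,\eta)=\big\langle\Lambda^m,\log(\bar q^{-1}\widehat Tq\Lambda^{-1})\big\rangle. \tag{3.2}$$
Here $\bar q$, $\widehat T$ and $S$ are polynomials in $q,f,\eta$. For $\eta\ne\lambda_j$, the BT $B_\eta$ is
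$$L(\eta)v=\mu v,\qquad q\mapsto\bar q,\qquad \bar L=\widehat TL\widehat T^{-1},\qquad \bar\Phi_j=\widehat T(\lambda_j)\Phi_j,\qquad \bar\Psi_j=\Psi_j\widehat T(\lambda_j)^{-1}. \tag{3.3}$$

**Theorem 1.** *The correspondence (3.3) maps $\mathcal P$ to $\mathcal P$ and satisfies*
$$p\cdot\delta q+\sum_j\Psi_j\delta\Phi_j-\bar p\cdot\delta\bar q-\sum_j\bar\Psi_j\delta\bar\Phi_j=\delta S-\mu\,\delta\eta. \tag{3.4}$$
*In terms of the polynomial*
$$\mathcal S(q,\Phi,\bar p,\bar\Psi,f,\eta)=S+\bar p\cdot\bar q(q,f,\eta)+\sum_j\bar\Psi_j\widehat T(\lambda_j)\Phi_j,$$
*it is equivalent to*
$$p=\frac{\partial\mathcal S}{\partial q},\quad \Psi=\frac{\partial\mathcal S}{\partial\Phi},\quad \bar q=\frac{\partial\mathcal S}{\partial\bar p},\quad \bar\Phi=\frac{\partial\mathcal S}{\partial\bar\Psi},\quad \frac{\partial\mathcal S}{\partial f}=0.$$
*The spectrality property $\partial\mathcal S/\partial\eta=\mu$ holds.*

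**Proof.** Let the arguments of $\mathcal S$ be arbitrary. They determine a point $(\bar q,\bar L,\bar\Phi,\bar\Psi)$ of $\mathcal P$. Define
$$L=\widehat T^{-1}\bar L\widehat T,\qquad \Psi_j=\bar\Psi_j\widehat T(\lambda_j),\qquad \widetilde L=g_fLg_f^{-1}=t^{-1}\nu\bar L\nu^{-1}t .$$
Then $L$ satisfies (2.6) with $k=q$ and has the required residues at the $\lambda_j$. At $\lambda=\eta$, the entries $\widetilde L_{1b}$ with $b\geq2$ may have simple poles. The other entries are regular there, and $\widetilde L_{a1}(\eta)=0$ for $a\ge2$.

We evaluate $\theta$ in two ways on the quadruple with $k=Tq\Lambda^{-1}$ and Lax matrix $\nu\bar L\nu^{-1}$. The factorization (3.2) gives
$$\delta S+\bar p\cdot\delta\bar q+\sum_j\bar\Psi_j\delta\bar\Phi_j.$$
The product rule gives $\langle L,\delta q\,q^{-1}\rangle+\sum_j\Psi_j\delta\Phi_j$, plus the left side of (2.7) for
$$Y=T^{-1}\delta T=-g_f^{-1}\Big(\frac{E_{11}}{\lambda-\eta}\,\delta\eta+\sum_{b\geq2}E_{b1}\,\delta f_b\Big)g_f .$$
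The only other pole is $\eta$. Therefore
$$\delta S+\bar p\cdot\delta\bar q+\sum_j\bar\Psi_j\delta\bar\Phi_j=\langle L,\delta q\,q^{-1}\rangle+\sum_j\Psi_j\delta\Phi_j+\widetilde L_{11}(\eta)\,\delta\eta+\sum_{b\geq2}\big(\operatorname{Res}_\eta\widetilde L_{1b}\big)\,\delta f_b. \tag{3.5}$$

It follows that $\partial\mathcal S/\partial f=0$ exactly when $L$ is regular at $\eta$, that is, when $(q,L,\Phi,\Psi)\in\mathcal P$. In that case $L(\eta)v=\mu v$ with $\mu=\widetilde L_{11}(\eta)$, and (3.5) gives all the stated formulas.

Conversely, start from a point of $\mathcal P$ with $L(\eta)v=\mu v$. Then $\widetilde L_{a1}(\eta)=0$ for $a\geq2$, so $t\widetilde Lt^{-1}$ is regular at $\eta$. Conjugation by $\Lambda$ and by $\mathcal H$ preserves (2.6). Hence the barred point lies in $\mathcal P$, and (3.5) applies. ∎

Each local branch of $B_\eta$ is thus canonical. It preserves $d$, and hence $\widetilde H$, so it maps solutions of (2.2) to solutions.

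## 4. Quantum BTs for high-order constrained flows of the Gelfand–Dickey hierarchy

Take all variables real, and let $\hbar>0$. We identify a smooth wave function $\psi(q,\Phi)$ with its extension $F$ to $\mathcal K\times\mathbb R^{rN}$, defined by
$$F(\nu qh,\nu\Phi)=e^{i\chi(h)/\hbar}\psi(q,\Phi). \tag{4.1}$$
This function depends on finitely many coefficients of $k$. For a rational $Y\in\mathfrak k$ regular at the $\lambda_j$, let $\xi(Y)$ be the vector field $\delta k=Yk$, $\delta\Phi_j=Y(\lambda_j)\Phi_j$. Then $[\xi(Y),\xi(Y')]=-\xi([Y,Y'])$. Put
$$J_{ab}(z)=\xi\Big(\frac{E_{ab}}{\lambda-z}\Big),\qquad M_{ab}=\delta_{ab}\partial_z+J_{ab}(z).$$
By (2.7), $i\hbar J_{ab}(z)$ quantizes $L_{ba}(z)$. Talalaev's determinant is
$$\mathcal D(z)=\sum_{\pi\in S_r}\operatorname{sgn}\pi\;M_{1\pi(1)}\cdots M_{r\pi(r)}=\sum_{l=0}^rI_l(z)\,\partial_z^{\,r-l}. \tag{4.2}$$
Thus $(-i\hbar)^r\mathcal D$ quantizes $\det(\mu-L(z))$, with $\mu$ replaced by $-i\hbar\partial_z$. Talalaev's theorem [16] states that, for any currents with these commutation relations, the $I_l(z)$ commute for all $l$ and $z$. They are the quantum integrals of motion. The proofs below do not use that theorem.

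With a prime denoting $\partial_z$, the commutator
$$[M_{ab},M_{cd}]=\delta_{ab}J'_{cd}+\delta_{ad}J'_{cb}-\delta_{cd}J'_{ab}-\delta_{cb}J'_{ad}$$
is symmetric in $b,d$. So, for Grassmann variables $\tau_b$, the elements $\omega_a=\sum_bM_{ab}\tau_b$ anticommute, and
$$\omega_2\cdots\omega_r\omega_1=\mathcal D\,\tau_2\cdots\tau_r\tau_1. \tag{4.3}$$
In particular, $\mathcal D$ is invariant under constant conjugation of $M$. It therefore commutes with the operators $(\rho(\nu)F)(k,\Phi)=F(\nu k,\nu\Phi)$, and the $I_l(z)$ act on wave functions. They act as differential operators with coefficients polynomial in $q,\Phi$.

Define the quantum BT by
$$\big(Q(\eta)\psi\big)(q,\Phi)=\int_{\mathbb R^{r-1}}e^{iS(q,f,\eta)/\hbar}\;\psi(\bar q,\bar\Phi)\,df, \tag{4.4}$$
where $S,\bar q,\bar\Phi$ are the classical expressions in (3.2) and (3.3).

**Theorem 2.** *Let $m\ge r+2$, let $\psi$ be a Schwartz function, and let $\eta,\zeta$ be real and different from the $\lambda_j$. Then:*

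*(i) The integral (4.4) converges absolutely and is smooth in $(q,\Phi,\eta)$.*

*(ii) Baxter's equation holds: $\sum_{l=0}^rI_l(\eta)\,\partial_\eta^{\,r-l}Q(\eta)\psi=0$.*

*(iii) $Q(\eta)I_l(z)\psi=I_l(z)Q(\eta)\psi$ for all $l$ and $z$.*

*(iv) $Q(\eta)Q(\zeta)\psi=Q(\zeta)Q(\eta)\psi$, and both double integrals converge absolutely.*

*Statements (i)–(iii) also hold for $m=r+1$.*

**Proof.** Put $(R_\eta F)(k,\Phi)=F(tk\Lambda^{-1},\,t(\lambda_j)\Phi_j)$. By (3.2) and (4.1),
$$Q(\eta)F=\int\rho(g_f)R_\eta F\,df,\qquad \xi(Y)R_\eta=R_\eta\,\xi(tYt^{-1}). \tag{4.5}$$

**(1) Convergence.** Let $\ell=1$ or $2$, and assume $m\ge r+2\ell-2$. Consider polynomial matrices $\widehat T$ and normalized $q,\bar q$ such that
$$\deg(\widehat T-\Lambda^\ell)<\ell,\qquad \det\widehat T=\det\Lambda^\ell\prod_{i=1}^\ell\Big(1-\frac{\eta_i}\lambda\Big),\qquad \widehat Tq\Lambda^{-\ell}\in\bar q\,\mathcal H. \tag{4.6}$$
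We claim that the coefficients of $\widehat T$ are bounded by a polynomial in $q,\bar q,\eta_i$.

Give weight $j$ to the terms of degree $-j$ in $q$, $\bar q$ and $\widehat T\Lambda^{-\ell}$, and weight $r$ to the $\eta_i$. Then (4.6) is a system of weighted homogeneous polynomial equations. Set $q=\bar q=1$ and $\eta_i=0$. All terms of a polynomial matrix have degree at least $1-r\ge\ell-s$. The last condition in (4.6) therefore makes $\widehat T$ a Laurent polynomial in $\Lambda$. Being polynomial in $\lambda$, it has the form $\prod_{i=1}^\ell(\Lambda-b_i)$. Its determinant is then $\det\Lambda^\ell\prod_i(1-b_i^r/\lambda)$, so every $b_i$ vanishes and $\widehat T=\Lambda^\ell$.

By homogeneity and compactness of the unit sphere, the weighted norm of $\widehat T-\Lambda^\ell$ is at most a constant times that of $(q-1,\bar q-1,\eta_i)$. This proves the claim.

Take $\ell=1$. By (3.1), the last $r-1$ columns of $\widehat T=\nu^{-1}T$ determine $\nu$, so $f$ is a polynomial in the coefficients of $\widehat T$. Hence $|\bar q|$ grows at least like a positive power of $|f|$, locally uniformly in $q,\eta$. Every derivative of the integrand is a sum of terms of the form (polynomial) $\times\,e^{iS/\hbar}\,\times$ (derivative of $\psi$). Each such term decreases rapidly in $f$. This proves (i), and it justifies the differentiations and integrations by parts below.

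The integral in (4.5) again has the form (4.1). Equivariance under $\mathcal H$ holds because $\Lambda$ preserves $\mathcal H$ and $\chi$. The matrices $g_f$ act by translating $f$. If $\nu\in\mathcal N$ has trivial first column, it acts on $f$ linearly with determinant one, and $t\nu t^{-1}=C\nu C^{-1}\in\mathcal N$. These two kinds of elements generate $\mathcal N$.

**(2) Baxter's equation.** For $b\ge2$ we have
$$t^{-1}\partial_\eta t=-\frac{E_{11}}{\lambda-\eta},\qquad t\,\frac{E_{1b}}{\lambda-\eta}\,t^{-1}=E_{r,b-1}\in\mathfrak n .$$
Since $\xi(\mathfrak n)F=0$, it follows that
$$\big(\partial_\eta+J_{11}(\eta)\big)R_\eta F=0,\qquad J_{1b}(\eta)R_\eta F=0\quad(b\ge2). \tag{4.7}$$
So $\omega_1R_\eta F=0$ when $z$ is identified with $\eta$. By (4.3), $\mathcal D(\eta)R_\eta F=0$. Applying $\int\rho(g_f)\,df$, which commutes with $\mathcal D$, gives (ii).

**(3) Commutation with the integrals of motion.** Now $z$ and $\eta$ are independent. Write $R=R_\eta$, $w=z-\eta$ and $e_a=\xi(E_{a1})$. Let $\bar M_{ab}=M_{a-1,b-1}$, with indices taken modulo $r$. We have
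$$t^{-1}E_{a-1,b-1}t=(\lambda-\eta)^{\delta_{b1}-\delta_{a1}}E_{ab}.$$
So (4.5) and partial fractions give, for $a,b\ge2$,
$$R\bar M_{ab}=M_{ab}R,\qquad R\bar M_{11}=M_{11}R,$$
$$R\bar M_{a1}=(wM_{a1}+e_a)R,\qquad R\bar M_{1b}=w^{-1}\big(M_{1b}-J_{1b}(\eta)\big)R .$$

Formula (4.3) also holds with $\bar M$ in place of $M$, because it is then the defining expansion (4.2) with the indices renamed. Apply it to a function $F$ of the form (4.1), which may also depend on $z$. The first row stands on the far right, so $J_{1b}(\eta)$ drops out by (4.7). With $\alpha_a=\sum_{b\ge2}M_{ab}\tau_b$ we obtain
$$\begin{aligned}R\mathcal DF\,\tau_2\cdots\tau_r\tau_1={}&\alpha_2\cdots\alpha_rM_{11}\tau_1\,RF\\&+\sum_{a\geq2}\alpha_2\cdots\alpha_{a-1}(wM_{a1}+e_a)\tau_1\,\alpha_{a+1}\cdots\alpha_r\,w^{-1}\alpha_1\,RF .\end{aligned}$$

Move each $w$ to the right until it meets $w^{-1}$, and move each $e_a$ to the far left. The commutators needed are
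$$[w,\alpha_c]=-\tau_c,\qquad [e_a,\alpha_c]=M_{c1}\tau_a\qquad(a,c\ge2).$$
Each pair $2\le a<c\le r$ produces two commutator terms. Displaying only the factors in positions $a$ and $c$, they are
$$-\cdots(M_{a1}\tau_1)\cdots(\tau_c)\cdots w^{-1}\alpha_1\qquad\text{and}\qquad-\cdots(M_{a1}\tau_c)\cdots(\tau_1)\cdots w^{-1}\alpha_1 .$$
They cancel, since they differ by the interchange of $\tau_1$ and $\tau_c$. The remaining terms without $e_a$ add up to $\omega_2\cdots\omega_r\omega_1RF$. Thus
$$R\,\mathcal DF=\mathcal D\,RF+\sum_{a\ge2}e_a\,\mathcal A_a\,RF, \tag{4.8}$$
where the $\mathcal A_a$ are polynomials in $w^{-1}$ and the entries of $M$.

Since $\rho(g_f)e_a=-\partial_{f_a}\rho(g_f)$, the last sum disappears on applying $\int\rho(g_f)\,df$. Comparing coefficients of the powers of $\partial_z$ gives (iii) for $z\ne\eta$. The case $z=\eta$ follows by continuity.

**(4) Commutativity.** The function $Q(\eta)Q(\zeta)\psi$ is the integral over $f,f'$ of $F$ evaluated at
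$$\big(T(f',\zeta)T(f,\eta)\,q\,\Lambda^{-2},\ \ T(f',\zeta)T(f,\eta)|_{\lambda=\lambda_j}\Phi_j\big).$$
Put $y=f_2$ and $y'=f'_r$. Multiplying out (3.1) gives
$$T(f',\zeta)T(f,\eta)=(1-yE_{r,r-1})\begin{pmatrix}Z&1_{r-2}\\ \lambda-X&0\end{pmatrix},\qquad X=\begin{pmatrix}\eta-yy'&y'\\ y(\eta-\zeta-yy')&\zeta+yy'\end{pmatrix}. \tag{4.9}$$
Here $Z$ has the rows $(yf'_{a-1}-f_a,\,-f'_{a-1})$ for $a=3,\dots,r$. The first factor lies in $\mathcal N$, so the integrand depends only on $X$ and $Z$. Also $df\,df'=dy\,dy'\,dZ$.

As in step (1), $X$ and $Z$ are polynomials in the coefficients of the corresponding $\widehat T$. The claim with $\ell=2$ shows that the integrand decreases rapidly in $(X,Z)$.

The set of $(y,y')$ on which all entries of $X$ are at most $A$ in modulus has area at most $8A$. Indeed, $|y'|\le A$ there, and for $|y|>1$ the entry $X_{21}$ confines $y'$ to an interval of length $2A/y^2$. Hence the double integral converges absolutely.

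Finally, the substitution
$$\eta\leftrightarrow\zeta,\qquad y\mapsto y-\frac{\eta-\zeta}{y'}$$
leaves both $X$ and $dy\,dy'$ unchanged. This proves (iv). ∎

## 5. BTs for high-order constrained flows of the KdV hierarchy

Let $r=2$, $m=2n+1$ and $\lambda=\kappa^2$. A normalized $q$ is described by
$$q\,(1,\kappa)^T=(1,c)^T,\qquad c=\kappa+\sum_{i=1}^nc_i\kappa^{-i}.$$
Along the flow, $c$ is the truncated formal solution of $c_x+c^2=\kappa^2-u$. Thus $c_1=-u/2$, $c_2=u_x/4$, and so on.

Since $T(1,c)^T=(c-f,\kappa^2-\eta)^T$, the factorization (3.2) gives
$$\widehat T=\begin{pmatrix}-f&1\\ \lambda-\eta+f^2&-f\end{pmatrix},\qquad \tilde c=\frac{\kappa^2-\eta}{c-f}-f,$$
and $\bar c$ is $\tilde c$ truncated after $\kappa^{-n}$.

Moreover $h=h_0\sigma$, where $\sigma$ is the series in $\Lambda^{-1}$ with eigenvalue $(c-f)/\kappa$. The matrix $h_0-1$ has degree $<-s$ and sends $(1,\kappa)^T$ to $(0,\kappa(\tilde c-\bar c)/\bar c_{\rm odd})^T$, where $\bar c_{\rm odd}$ is the part of $\bar c$ odd in $\kappa$. Taking traces in the basis $(1,\pm\kappa)^T$, we find for every $n$
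$$S_n=-[\kappa^{-2n-3}]\left(2\log\frac{c-f}{\kappa}+\frac{\tilde c-\bar c}{\bar c_{\rm odd}}\right). \tag{5.1}$$

The flows of [5] correspond to the subspace
$$\Phi_j=(\phi_{1j},\phi_{2j})^T,\qquad \Psi_j=\tfrac12(-1)^{n+1}(\phi_{2j},-\phi_{1j}).$$
The parameters $\lambda,\lambda_j,\eta$ of [5] are the negatives of ours, and its Lax matrix is $(-1)^nL(-\lambda)$.

On this subspace $\Psi_j\Phi_j=0$. We may therefore divide $\bar\Phi_j$ and multiply $\bar\Psi_j$ by $\sqrt{\eta-\lambda_j}$ without changing $\bar L$ or (3.4). The subspace is then preserved, and
$$\phi_{2j}=\sqrt{\eta-\lambda_j}\,\bar\phi_{1j}+f\phi_{1j},\qquad \bar\phi_{2j}=-\sqrt{\eta-\lambda_j}\,\phi_{1j}-f\bar\phi_{1j}.$$
Replacing $\Psi_j\delta\Phi_j$ by $(-1)^{n+1}\phi_{2j}\delta\phi_{1j}$ changes (3.4) by an exact form. The generating function becomes
$$S^{(n)}=S_n+(-1)^{n+1}\sum_j\Big[\sqrt{\eta-\lambda_j}\,\phi_{1j}\bar\phi_{1j}+\frac f2\big(\phi_{1j}^2+\bar\phi_{1j}^2\big)\Big]. \tag{5.2}$$

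**(1)** For $n=0$, formula (5.1) gives $S_0=\eta f-f^3/3$.

**(2)** For $n=1$, it gives $\bar c_1=f^2-c_1-\eta$ and
$$S_1=\tfrac25f^5-f\,(c_1\bar c_1+c_1\eta+\bar c_1\eta).$$
In both cases, after $f$ is eliminated, $(-1)^{n+1}S^{(n)}$ is the generating function found in [5]. For $n=1$ and $N=0$, Baxter's equation reads
$$(\hbar^2\partial_\eta^2+\eta^3)\,Q(\eta)\psi=(\hbar^2\partial_{c_1}^2+c_1^3)\,Q(\eta)\psi .$$

**(3)** Theorem 2 also quantizes the KdV flows of [5] themselves, for $n\ge2$ and $\eta,\zeta>\max_j\lambda_j$. Let a matrix $Y$ act on each source through the traceless part of $Y(\lambda_j)$, in the metaplectic representation on functions of $\phi_{1j}$. Up to a constant factor, (4.5) becomes
$$\big(Q(\eta)\psi\big)(c,\phi_1)=\prod_j(\eta-\lambda_j)^{1/4}\int e^{iS^{(n)}/\hbar}\,\psi(\bar c,\bar\phi_1)\,d\bar\phi_1\,df. \tag{5.3}$$

Steps (2) and (3) of the proof use only the intertwining relations, so they are unchanged. The estimates persist, because metaplectic operators are polynomially bounded in the Schwartz seminorms.

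In step (4), we must check that the metaplectic lift of $\lambda_j-X$ supplied by (4.9) depends only on $X$. This matrix has two negative eigenvalues. Such matrices, normalized to determinant one, admit a continuous lift: a fixed lift of $-1$ times the exponential of the real logarithm of their negative. The two lifts differ by a sign which is continuous on the connected set of all $(y,y',\eta,\zeta)$. The sign is therefore constant, and (iv) follows.

## 6. BTs for high-order constrained flows of the Kaup–Newell hierarchy

Here
$$U=\begin{pmatrix}-\lambda^2&\lambda u_1\\ \lambda u_2&\lambda^2\end{pmatrix}.$$
Let $M^{(n)}$ be the Lax matrix of the $n$-th constrained flow in [5], and put $L=\lambda^{-3}M^{(n)}$. This matrix has the following properties.

- It is traceless, and $L(-\lambda)=-\sigma_3L(\lambda)\sigma_3$.
- Its finite poles are simple and lie at $0$ and $\pm\lambda_j$.
- Its residue at $\lambda_j$ is $\frac12\Phi_j\Psi_j$, where $\Psi_j=\frac12(\phi_{2j},-\phi_{1j})$.
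- At infinity $L=\lambda^{2n-1}\sigma_3+O(\lambda^{2n-2})$, with eigenvalues $\pm\lambda^{2n-1}+O(\lambda^{-3})$.

Write the eigenvector for the lower sign as $(c+O(\lambda^{-2n-1}),\,1)^T$, and set
$$c=\sum_{i=1}^nc_i\lambda^{1-2i},\qquad k=\begin{pmatrix}1&c\\0&1\end{pmatrix}.$$
Let $\mathcal H$ now consist of the invertible power series $h$ in $\lambda^{-1}$ with $h(-\lambda)=\sigma_3h(\lambda)\sigma_3$ and $h_{12}=O(\lambda^{-2n-1})$. It has the character
$$\chi(h)=-[\lambda^{-2n}]\log(h_{11}/h_{22}).$$

The diagonal entries of $k^{-1}Lk-\lambda^{2n-1}\sigma_3$ are $O(\lambda^{-3})$. Its upper entry is $O(\lambda^{-2})$ and its lower entry is $O(\lambda^{2n-2})$. This is (2.6) with $\lambda^{2n-1}\sigma_3$ in place of $\Lambda^m$.

The momenta in (2.8) are $p_i=-[\lambda^{2i-2}]L_{21}$. Given $(c,p,\Phi)$, they determine $L_{21}$, and the preceding estimates then determine $L_{11}$ and $L_{12}$. The flow is Hamiltonian by the computation in section 2, with $W$ conjugate to $-\lambda^2\sigma_3$ and with $W_+=U$ its part containing positive powers of $\lambda$. For $n=1$ we have $c_1=u_1/2$ and $p_1=u_2$, which gives the symplectic form used in [5].

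The BT of [5] is given by
$$T=\begin{pmatrix}f\lambda&-\eta\\-\eta&\lambda/f\end{pmatrix},\qquad M^{(n)}(\eta)\binom1f=\mu\binom1f,\qquad \bar L=TLT^{-1},\qquad \bar\Phi_j=\frac{T(\lambda_j)\Phi_j}{\sqrt{\lambda_j^2-\eta^2}} .$$

**Theorem 3.** *For every $n\geq0$, the new coordinate $\bar c$ is the truncation of $(f^2\lambda c-\eta f)/(\lambda-\eta fc)$ after $\lambda^{1-2n}$, and*
$$p\cdot\delta c+\sum_j\phi_{2j}\delta\phi_{1j}-\bar p\cdot\delta\bar c-\sum_j\bar\phi_{2j}\delta\bar\phi_{1j}=\delta S^{(n)}-\frac{2\mu}{\eta^3}\,\delta\eta,$$
*where*
$$S^{(n)}=[\lambda^{-2n}]\log\frac{(\lambda/f-\eta c)^2}{\lambda^2-\eta^2}+\frac1\eta\sum_j\Big[\frac{\lambda_j}2\big(f\phi_{1j}^2+f^{-1}\bar\phi_{1j}^2\big)-\sqrt{\lambda_j^2-\eta^2}\,\phi_{1j}\bar\phi_{1j}\Big]. \tag{6.1}$$

**Proof.** With this $\bar c$ we have $Tk=\lambda\bar kh$, where $h\in\mathcal H$ and
$$h_{22}=\frac1f-\frac{\eta c}\lambda,\qquad h_{11}h_{22}=1-\frac{\eta^2}{\lambda^2}+O(\lambda^{-2n-2}).$$
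So $\chi(h)$ is the first term of (6.1). As in Theorem 1,
$$\bar\theta+\delta\chi(h)=\theta-\sum_{\lambda=0,\pm\eta}\operatorname{Res}\operatorname{tr}(LT^{-1}\delta T)\,d\lambda .$$
The residue at $0$ vanishes, since $T^{-1}\delta T$ is scalar there and $L$ is traceless. The residues at $\pm\eta$ are equal by symmetry.

To find the residue at $\eta$, write $T^{-1}=v\,a/(\lambda-\eta)+O(1)$, where $v=(1,f)^T$ and the row $a$ satisfies $aT(\eta)=0$ and $a\,T_\lambda(\eta)v=1$. Varying the identity $T(\eta)v=0$ gives $a\,\delta T\,v=-\delta\eta$. Hence this residue is $-\mu\eta^{-3}\delta\eta$.

Finally, replacing $\Psi_j\delta\Phi_j$ by $\phi_{2j}\delta\phi_{1j}$ adds $\frac12\sum_j(\phi_{1j}\phi_{2j}-\bar\phi_{1j}\bar\phi_{2j})$ to the generating function. This is the second term of (6.1). ∎

The first term of (6.1) equals $-2\log f$ for $n=0$ and $\eta^2-\eta fu_1$ for $n=1$, in agreement with [5].

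## 7. Conclusion

The generating functions computed order by order in [5] are replaced here by the closed formulas (5.2) and (6.1), and the KdV construction is extended to every rank by (3.2). For the Gelfand–Dickey flows of coprime order $m\ge r+2$, the exponential of the generating function is an exact commuting Baxter operator, and spectrality becomes a differential equation of order $r$ in the Bäcklund parameter.

The operator identities are proved on Schwartz functions. We have not proved that $Q(\eta)$ is bounded on $L^2$, nor studied its spectrum. The Kaup–Newell BT is treated only classically.
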